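\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eee}{\mathbb{E}}
\newcommand{\ppp}{\mathbb{P}}
\newcommand{\ha}{\hat a}
\newcommand{\bm}{\bar m}
\newenvironment{proof}{\par\noindent{\it Proof.}\ }{\hfill$\square$\par\medskip}

\begin{document}

\begin{center}
{\Large\bf Exact sampling of differential specifications\\[4pt] in linear time}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\bf Abstract:} We give an exact-size sampler, with linear average running time, for every class of labelled structures specified by a system of polynomial differential equations with non-negative coefficients. The bound includes all preprocessing, and needs no hypothesis of irreducibility, aperiodicity or asymptotic regularity. The number of random bits exceeds the entropy by $O(n)$. This settles the case left open in Sportiello's work on context-free structures. The main idea is to replace singularity analysis, which is not available here, by a compression theorem: at the precision that sampling requires, the subtrees hanging from a suitable spine are counted by short sums of exponentials.
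\end{quote}

\section{Linear-time sampling beyond context-free structures}

Given a combinatorial specification and an integer $n$, exact sampling asks for a structure of size precisely $n$, drawn with probability proportional to its weight. There are two general methods. The recursive method \cite{NW,FZV} tabulates the counting sequences with $O(n^2)$ arithmetic operations, and then draws a sample with $O(n\log n)$ more. The Boltzmann method \cite{DFLS} needs little preprocessing, but it controls the size only in distribution, and rejecting until the size is right typically makes it quadratic.

Linear time has been reached one family at a time: for regular languages \cite{BG}, simple varieties of trees \cite{Dev}, irreducible context-free structures \cite{Spo}, enriched trees \cite{PRS} and P\'olya trees \cite{Stu}. Recently Bodini and Durand \cite{BD} have treated all context-free specifications, with a number of random bits that is optimal to first order. In each of these families the possible asymptotic behaviours are known, and the sampler is designed around them.

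The next family in the hierarchy of \cite[Ch.~VII]{FS} is that of differential systems, which Sportiello \cite{Spo} singles out as lying outside the scope of his method. Such systems describe structures with order constraints on their labels, for instance increasing trees \cite{BFS} and histories of urns. Boltzmann samplers exist for them \cite{BRS}, and special classes have fast algorithms of their own. To our knowledge, however, no sampler with a proven subquadratic total cost was available for the whole family, or even for its irreducible members. We prove the following.

\begin{theorem}\label{thm.main}
Fix a system
\begin{equation}\label{eq.sys}
Y_\alpha'=P_\alpha(z,Y_1,\dots,Y_d),\qquad Y_\alpha(0)=a_\alpha(0),\qquad 1\le\alpha\le d,
\end{equation}
where the $P_\alpha$ are polynomials, and all coefficients and initial values are non-negative rationals. There is an algorithm that, given $n$ with $[z^n]Y_1>0$, returns a labelled structure of type $1$ and size $n$ with probability exactly proportional to its weight. Its average running time, preprocessing included, is $O(n)$. It uses on average at most $H_n+O(n)$ random bits, where $H_n$ is the entropy of the output in bits.
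\end{theorem}

The structures are defined in Section~\ref{sec.spec}. The machine is a RAM with words of $\Theta(\log n)$ bits, in which one instruction supplies up to a word of fair random bits. There is no real arithmetic and no oracle. The time is optimal up to a constant, as the output has $n$ nodes. The number of random bits is optimal to first order whenever $H_n/n\to\infty$; in the usual examples $H_n$ has order $n\log n$. The constants depend on the system, and we make no claim that they are small.

The obstacle is that differential systems have no analogue of the Drmota--Lalley--Woods theorem. The solutions may be entire, or grow like towers of exponentials, and their ratios may behave chaotically at the singularity (Section~\ref{sec.ex}). Our proof therefore uses no asymptotic expansion. It has three steps.
\begin{enumerate}
\item We decompose a structure along a \emph{spine} with finitely many states, so that everything shed by the spine is shed on a cycle of states. Then the generating functions of the shed parts matter only up to the radius at which they reach a fixed power of $n$.
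\item Around the disc of that radius, positivity alone gives an analytic continuation to a $\Delta$-domain of angle $n^{-\eps}$. Hence the coefficients are, to high precision, sums of $n^{\eps+o(1)}$ exponentials.
\item With these sums, all the decisions about large sizes take $o(n)$ time in total. The remaining decisions are read from small tables.
\end{enumerate}

Several tools are borrowed. Certified approximations with a rare fallback to exact arithmetic come from Denise and Zimmermann \cite{DZ}. Compressing the memory of a convolution by contour quadrature is a technique of Lubich and Sch\"adle \cite{LS}, and advancing a linear recurrence by blocks goes back to the Chudnovskys \cite{CC}. The principle of making the difficult choices on a small summary, and filling in afterwards, underlies \cite{Dev,Spo,BD}.

Section~\ref{sec.simple} illustrates the plan on an example. Sections~\ref{sec.spec} and~\ref{sec.ex} give definitions and further examples. Sections~\ref{sec.spine} and~\ref{sec.anal} carry out the first two steps. The algorithm is described in Section~\ref{sec.algo} and analysed in Section~\ref{sec.cost}. Two appendices deal with numerical integration and with the labels.

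\section{A simple example}\label{sec.simple}

This section is informal, and is not used later. Alternating permutations of odd length are complete binary increasing trees, specified by $Y'=1+Y^2$ and $Y(0)=0$. The coefficients of $Y=\tan z$ satisfy $m\,a(m)=\sum_k a(k)a(m-1-k)$ for $m\ge2$.

\medskip\noindent{\bf The classical methods.}
The recursive method splits a node of size $m$ into sizes $k$ and $m-1-k$ with probability $a(k)a(m-1-k)/(m\,a(m))$, and pays for a table of $n$ coefficients. A tuned Boltzmann sampler hits size $n$ with probability of order $1/n$, and each attempt has linear cost.

\medskip\noindent{\bf Exponential sums.}
For odd $m$ we have
\[
a(m)=2\sum_{\nu\ge0}\big((\nu+\tfrac12)\pi\big)^{-m-1}.
\]
For large $m$ a few terms give many digits, and partial sums of the splitting probabilities reduce to geometric series. A large node can then be split by binary search in polylogarithmic time. Large nodes are few, and small nodes can use a small table, so the total time is linear.

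\medskip\noindent{\bf The spine.}
Now consider sets of these permutations, $U=\exp(\tan z)$, specified by $U'=(1+Y^2)U$. At the radius suited to size $n$ the function $U$ has size $e^{\Theta(\sqrt n)}$, too large to be approximated in the same way. But its coefficients obey a \emph{linear} recurrence, whose kernel $1+Y^2$ is again close to a short exponential sum. This recurrence has a small memory, and can be advanced by long blocks.

\medskip
We shall see that every differential specification is a combination of these two situations, even when no formula like the one above exists.

\section{Differential specifications and increasing trees}\label{sec.spec}

In (\ref{eq.sys}), treat $z$ as one more \emph{type}, with $z'=1$ and $z(0)=0$, and write each monomial as a word in the types. A structure of type $\alpha$ is a plane tree. Either it is a leaf, of weight $a_\alpha(0)$, or its root is an internal node that carries a monomial of $P_\alpha$, has the coefficient of that monomial as its weight, and has one child for each letter. The \emph{size} $n$ is the number of internal nodes. These nodes are labelled by $1,\dots,n$, increasingly away from the root. Weights multiply, and $Y_\alpha$ is the exponential generating function. We make two normalisations.

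\medskip\noindent{\bf Binary rules.}
Let $q\ge1$ bound the degrees. Take as new types the words of length at most $q$, the empty word included, with products as their generating functions. The derivative of such a product is a combination of words of length less than $2q$, and we cut each of these into two words of length at most $q$. The system becomes
\begin{equation}\label{eq.bin}
Y_\alpha'=P_\alpha(Y)=\sum_{\alpha\to\beta\gamma}\phi\;Y_\beta Y_\gamma ,
\end{equation}
a sum over \emph{rules}, each with its own weight $\phi>0$. Note that $P$ is now homogeneous of degree two. Combinatorially, we have taken each forest apart at its smallest label. This is a bijection that preserves labels and weights. It is undone in linear time by a traversal in which each pending node keeps at most $q$ pointers to the slots it must fill.

\medskip\noindent{\bf Residues.}
By Parikh's theorem, the set of sizes of each type is ultimately periodic. Let $p$ be a common period. Split each type according to the size modulo $p$, and delete the types whose series is zero. The form (\ref{eq.bin}) is preserved. Now all the sizes of a type $\alpha$ have one residue $j_\alpha$, and there is a constant $k_0$ with the following properties.
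\begin{itemize}
\item Either $Y_\alpha$ is a polynomial of degree at most $k_0$, or $\alpha$ is \emph{infinite}, meaning that it has all the sizes $k>k_0$ with $k\equiv j_\alpha$.
\item Every type has a size at most $k_0$. If $Y_\alpha$ is not constant, it has a size in $[1,k_0]$.
\end{itemize}

A \emph{shape} is a structure without its labels. Let $h(v)$ be the size of the subtree at an internal node $v$. A shape $T$ of size $m$ has $m!/\prod_v h(v)$ increasing labellings. So, with $a_\alpha(m)=[z^m]Y_\alpha$, we have
\[
a_\alpha(m)=\sum_{T\text{ of type }\alpha,\ |T|=m}W(T),\qquad
W(T)=\prod_{v\text{ internal}}\frac{\phi(v)}{h(v)}\prod_{v\text{ leaf}}a_{\alpha(v)}(0).
\]
It suffices to draw a shape with probability proportional to $W$, and then a uniform increasing labelling. The second task is done in Appendix~\ref{app.lab}.

We write $\beta\preceq\alpha$ if $\beta$ can be reached from $\alpha$ by zero or more rules. A \emph{component} is a class of mutually reachable types. We fix a rational $x_0>0$ such that all the series converge at $2x_0$.

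\medskip\noindent{\bf Comparison.}
We often use the following fact. Let $y$ solve (\ref{eq.bin}) along a complex line, parametrised by arc length. Let $\bar y$ be real, with $\bar y(0)\ge|y(0)|$ and $\bar y'\ge P(\bar y)$. Then $y$ exists as long as $\bar y$ does, and $|y|\le\bar y$ in each coordinate. Indeed $P$ is monotone on non-negative vectors, so the bound holds for all Picard iterates. The same argument applies to a subset of the coordinates, when bounds on the others are known.

\medskip\noindent{\bf Conventions.}
We fix a small $\eps>0$, chosen in Section~\ref{sec.algo}. The letters $c$ and $C$ denote positive constants that depend only on the system and on $\eps$, and may change from line to line. Similarly $\Lambda$ denotes a quantity $\exp(O(\log^2n))$. The working precision is
\[
b=\lceil\log^3 n\rceil .
\]
We assume that $n$ is large, so that for instance $\Lambda2^{-b}\le2^{-b/2}$. Bounded $n$ is handled by the recursive method in exact arithmetic.

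\section{Examples of differential specifications}\label{sec.ex}

The equation $Y'=\varphi(Y)$ gives the varieties of increasing trees of \cite{BFS}. Equations of higher order, such as $Y''=\varphi(Y)$, are included by naming the derivatives. A general system (\ref{eq.sys}) describes the histories of an urn, not necessarily balanced, in which a drawn ball is replaced by the letters of a monomial.

The usual labelled constructions may appear in the right-hand sides, after being rewritten at the smallest label as in \cite{FZV}. The classes $S=\textsc{Set}(A)$, $Q=\textsc{Seq}(A)$ and $K=\textsc{Cyc}(A)$ satisfy
\[
S'=A'S,\qquad Q'=QA'Q,\qquad K'=A'Q .
\]
Implicit equations are of the same kind. If $Y=\Phi(z,Y)$ is a well-founded context-free system, and $U=(I-\partial_Y\Phi)^{-1}$ is its matrix of one-hole contexts, then $Y'=U\,\partial_z\Phi$ and $U'=U(\partial_Y\Phi)'U$.

The family also contains much wilder members. For $Y_\alpha'=Y_\alpha\sum_\beta\phi_{\alpha\beta}Y_\beta$, the proportions $y=Y/\sum_\beta Y_\beta$ satisfy, in the time variable $\int\sum_\beta Y_\beta\,dz$,
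\[
\dot y_\alpha=y_\alpha\big((\phi y)_\alpha-y\cdot\phi y\big).
\]
This is the general replicator equation, since adding a constant to all the entries of $\phi$ leaves it unchanged. It can have limit cycles, attracting heteroclinic cycles and chaotic attractors \cite{HS,SSFS}. These are then the behaviours of the ratios of our generating functions as $z$ approaches the singularity. Such functions can in turn be exponentiated, and fed into further equations.

\section{From trees to spines, and the domination lemma}\label{sec.spine}

A \emph{state} is a word $t$ in the types. Put $u_t(m)=[z^m]\prod_{\alpha\in t}Y_\alpha$ and $j_t=\sum_{\alpha\in t}j_\alpha$. To make a \emph{transition} $\tau:t\to t'$, choose a letter $\alpha$ of $t$ and a rule $\alpha\to\beta\gamma$ of weight $\phi$. There are three cases.
\begin{itemize}
\item If neither child is in the component of $\alpha$, replace $\alpha$ by $\beta\gamma$. Here $\phi_\tau=\phi$.
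\item If exactly one is, replace $\alpha$ by that child, and \emph{shed} the other one. Here $\phi_\tau=\phi$.
\item If both are, there are two transitions, each keeping one child and shedding the other. Here $\phi_\tau=\phi/2$.
\end{itemize}
A letter is doubled only on passing to lower components, so finitely many states are reachable from the root type. We consider only these. Let $a_\tau$ be the coefficient sequence of the type shed by $\tau$, with $a_\tau(k)=\delta_{k,0}$ if nothing is shed. The Leibniz rule gives, for $m\ge1$,
\begin{equation}\label{eq.spine}
u_t(m)=\frac1m\sum_{\tau:t\to t'}\phi_\tau\sum_{k=0}^{m-1}a_\tau(k)\,u_{t'}(m-1-k).
\end{equation}

A \emph{spine} from $(t,m)$ is a term in the full expansion of this recurrence. It is a sequence of transitions and shed sizes, which visits decreasing \emph{levels} from $m$ to $0$. A step from level $m$ has weight $\phi_\tau a_\tau(k)/m$, and the final state $t$ has weight $u_t(0)$.

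Draw a spine according to its weight, and then, independently, shapes of the shed types and sizes. The resulting forest $(T_i)$ has probability $\prod_iW(T_i)/u_t(m)$. This follows by induction on $m$: the first transition can act on any $T_i$ of positive size, which accounts for a fraction $|T_i|/m$ of that probability.

The point of the construction is that shedding can be repeated. Let $\tau:t\to t'$ shed an infinite type $\alpha$, and let $\beta\preceq\alpha$. The kept child is in the component of the letter it replaces. So a fixed sequence of transitions leads from $t'$ back to $t$, and we fill what they shed with fixed shapes. Fix also a shape of type $\alpha$ with a hole of type $\beta$. Putting the shapes of size $k$ into the hole gives a \emph{loop} from $t$ to $t$ that descends $k+q$ levels, for a constant $q=q(\tau,\beta)\ge1$. If $a_\beta(k)>0$, then $p$ divides $k+q$. Apart from $a_\beta(k)$, the weight of the loop is a bounded product of constants and of reciprocals of integers at most $n$. Hence there is a constant $C_0$ such that, for all $x\ge x_0$ and $m+k+q\le n$,
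\begin{equation}\label{eq.loop}
x^{m+k+q}u_t(m+k+q)\ \ge\ n^{-C_0}\cdot x^ka_\beta(k)\cdot x^mu_t(m).
\end{equation}

Put $\kappa=C_0+2$. For each infinite type $\alpha$, choose a rational \emph{working radius} $x=x_\alpha$ such that
\begin{equation}\label{eq.rad}
n^\kappa\le\max_{\beta\preceq\alpha}Y_\beta(x)\le n^{\kappa+1}.
\end{equation}
Appendix~\ref{app.num} finds one in polylogarithmic time. We have $x\ge2x_0$. We also have $x\le n^{o(1)}$, because $a_\alpha(k)x^k\le n^{\kappa+1}$ for arbitrarily large fixed $k$ with $a_\alpha(k)>0$. When $\alpha$ is understood, we write $\ha_\beta(k)=a_\beta(k)x^k$ for $\beta\preceq\alpha$.

\begin{lemma}[No gaps]\label{lem.gap}
For $k_0<N\le n$, there are $\beta\preceq\alpha$ and $k\le N$ such that either (i) $\ha_\beta(k)\ge n^{C_0}$, or (ii) $k\ge N/2$ and $\ha_\beta(k)\ge n^{-C}$.
\end{lemma}

\begin{proof}
Let $Z$ be the truncation of $(Y_\beta)_{\beta\preceq\alpha}$ to degrees at most $N$. Let $\mu$ be the maximum of $\ha_\beta(k)$ over $\beta\preceq\alpha$ and $N/2\le k\le N$. The difference $P(Z)-Z'$ consists of the terms of $P(Z)$ of degree at least $N$, and each of these has a factor of degree at least $N/2$. So for $0\le r\le x(1+1/N)$,
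\[
P_\beta(Z(r))-Z_\beta'(r)\le n^C\mu\,(r/x)^N\le n^{C'}\mu\,Z_\beta'(r).
\]
The last step uses a term of $Z_\beta$ of degree in $[1,k_0]$; if $Y_\beta$ is constant, then $P_\beta=0$.

If $n^{C'}\mu>1/(2n)$, then (ii) holds. Otherwise $\bar y(r)=Z\big((1+\frac1{2N})r\big)$ satisfies $\bar y'\ge P(\bar y)$ on $[0,x]$. By comparison, $Y(x)\le\bar y(x)\le2Z(x)$. Then (\ref{eq.rad}) shows that some term of some $Z_\beta(x)$ is at least $n^\kappa/(2n+2)\ge n^{C_0}$, which is (i).
\end{proof}

\begin{lemma}[Domination]\label{lem.dom}
There is a constant $k_1\ge k_0$ such that, if $\tau:t\to t'$ sheds an infinite type $\alpha$, then for $k_1<k<m\le n$ and $m\equiv j_t$,
\[
x_\alpha^{-k}\,u_{t'}(m-1-k)\le\Lambda\,u_t(m).
\]
\end{lemma}

\begin{proof}
Put $m'=m-1-k$. We may assume $u_{t'}(m')>0$, so that $k\equiv j_\alpha$. Start with $R=k$. While $R>k_1$, apply Lemma~\ref{lem.gap} with $N=\lfloor R/2\rfloor$, make the corresponding loop at $t$, and subtract from $R$ the number of levels it descends. If $k_1$ is large enough, $R$ remains larger than $k_0$. It also remains congruent to $j_\alpha$.

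By (\ref{eq.loop}), a loop of kind (i) loses nothing. A loop of kind (ii) loses a factor $n^C$, and multiplies $R$ by at most $4/5$, so there are $O(\log n)$ such loops. At the end $k_0<R\le k_1$, and
\[
x^mu_t(m)\ge\Lambda^{-1}x^{m'+1+R}\,u_t(m'+1+R).
\]
Finally $a_\alpha(R)\ge c$, so the transition $\tau$ itself gives $u_t(m'+1+R)\ge(c/n)\,u_{t'}(m')$. Since $x_0\le x\le n$, the claim follows.
\end{proof}

Thus a small \emph{absolute} error on $\ha_\alpha(k)$ causes only a small \emph{relative} error in (\ref{eq.spine}), however irregular the sequence $u_t$ may be.

\section{Analytic continuation and exponential sums}\label{sec.anal}

Fix an infinite type $\alpha$ and let $x=x_\alpha$. In this section all types are $\preceq\alpha$, so that $c\le Y_\beta(r)\le n^{\kappa+1}$ on $[x_0,x]$. Put $\omega=n^{-\eps}$, and let $\langle\theta\rangle$ be the distance from $\theta$ to $\frac{2\pi}p\mathbb Z$.

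\begin{lemma}[A thin $\Delta$-domain]\label{lem.delta}
The solution continues analytically along each ray $re^{\ii\theta}$ for $0\le r\le xe^{\omega\langle\theta\rangle}$, and there
\[
|Y_\beta(re^{\ii\theta})|\le2\,Y_\beta(xe^{-\omega\langle\theta\rangle}).
\]
\end{lemma}

\begin{proof}
The modulus $|Y_\beta|$ is invariant under conjugation and under rotation by $2\pi/p$, and the case $\theta=0$ is trivial. So let $0<\theta\le\pi/p$. We always have $|Y(re^{\ii\theta})|\le Y(r)$ for $r\le x$. The plan is to find a radius at which this inequality can be improved by a shift of $r$, and to propagate the shift by comparison.

\medskip\noindent\emph{Large angles: $\theta\ge n^{-\eps/2}$.}
The claim is clear for polynomial types. An infinite type has two positive coefficients at distance $p$, so $|Y_\beta(x_0e^{\ii\theta})|\le Y_\beta(x_0e^{-\delta_0})$, where $\delta_0=c\theta^2$ and $c$ is small. For $r\ge x_0$ put
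\[
K=4k_0+2,\qquad \delta(r)=\delta_0(x_0/r)^K,\qquad \psi(r)=re^{-\delta(r)}.
\]
A polynomial type satisfies $|Y_\beta(re^{\ii\theta})|\le e^{k_0\delta}\,Y_\beta(\psi(r))$. Moreover $\psi'=e^{-\delta}(1+K\delta)\ge e^{2k_0\delta}$, which compensates for two such factors in a monomial. Comparison for the infinite types then gives $|Y_\beta(re^{\ii\theta})|\le Y_\beta(\psi(r))$, as long as $\psi(r)\le x$. At $r=xe^{\omega\theta}$ we have $\delta(r)\ge\theta^2n^{-o(1)}\ge2\omega\theta$, so $\psi(r)\le xe^{-\omega\theta}$. As $\psi$ is increasing, the claim follows.

\medskip\noindent\emph{Small angles: $\theta<n^{-\eps/2}$.}
We first find a scale at which no type grows fast. The function $L(\eta)=\sum_\beta\log Y_\beta(xe^{-\eta})$ decreases by at most $C\log n$ on $[0,\log2]$. For a constant $M>1$, the interval $[\theta n^{\eps/8},\theta n^{\eps/4}]$ contains at least $\eps\log n/(9\log2M)$ non-overlapping intervals of the form $[\eta/2,M\eta]$. On one of them,
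\[
L(\eta/2)-L(M\eta)\le C_1:=(9C/\eps)\log 2M .
\]
Each term of $L$ is monotone, and so obeys the same bound. We fix $M$ so large that $(M-1)/32\ge C_1+1$.

Let $r_1=xe^{-\eta}$. For a given type $\beta$, let $S$ be the Boltzmann size at $r_1$, so that $\ppp(S=k)=a_\beta(k)r_1^k/Y_\beta(r_1)$. Then
\[
\eee\,e^{\eta S/2}\le e^{C_1},\qquad \eee\,e^{-(M-1)\eta S}\ge e^{-C_1}.
\]
The first inequality gives $\eta\,\eee S\le2C_1$. The second gives $\ppp(\eta S\le\frac1{32})\ge\frac12e^{-C_1}$.

Call $\beta$ \emph{active} if $\eta\,\eee S\ge\frac18$. In that case the exponential moment provides a constant $C_2$ with $\ppp(\frac1{16}<\eta S\le C_2)\ge c$. Since $\theta/\eta\to0$, taking an independent copy $S'$ we get
\[
1-|\eee\,e^{\ii\theta S}|^2=\eee\big[1-\cos\theta(S-S')\big]\ge c\,\theta^2/\eta^2 .
\]

Put $\delta=c'\theta^2/\eta$, with $c'$ a small constant, and $\lambda=e^{\delta/(8\eta)}$. By Jensen's inequality, $Y_\beta(r_1e^{-\delta})\ge e^{-\delta\eee S}\,Y_\beta(r_1)$. For an active type this loss is smaller than the gain just obtained. For any other type it is at most a factor $\lambda$. So for \emph{all} types
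\[
|Y_\beta(r_1e^{\ii\theta})|\le\lambda\,Y_\beta(r_1e^{-\delta}).
\]
Because $P$ is homogeneous of degree two, $\bar y(r)=\lambda Y\big(r_1e^{-\delta}+\lambda(r-r_1)\big)$ is an exact solution. Hence it dominates $|Y(re^{\ii\theta})|$ for $r\ge r_1$. We have $\delta\ll\eta\ll1$, so at $r=xe^{\delta/4}$ the argument of $Y$ is
\[
x\big(1+\tfrac14\delta-\delta+\tfrac18\delta+o(\delta)\big)\le xe^{-\delta/4}.
\]
Finally $\lambda\le2$, and $\delta/4\ge\frac14c'\theta n^{-\eps/4}\ge\omega\theta$. This proves the claim for $r\ge r_1$. For $r\le r_1$ it follows from $\eta\ge\omega\theta$.
\end{proof}

\begin{lemma}[Exponential sums]\label{lem.exp}
In time $n^{\eps+o(1)}$ we can compute complex rationals $\xi_\nu$ and $w_{\beta\nu}$, for $1\le\nu\le s=n^{\eps+o(1)}$, each with $O(b)$ digits, such that $|\xi_\nu|\le1+2/n$, $\sum_\nu|w_{\beta\nu}|\le n^C$, and
\[
\Big|\ha_\beta(k)-\sum_\nu w_{\beta\nu}\,\xi_\nu^k\Big|\le2^{-b}\qquad\text{for all }\beta\preceq\alpha\text{ and }0\le k\le n .
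\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.delta}, $Y_\beta(xe^\zeta)$ is analytic and bounded by $n^C$ in the region $\mathrm{Re}\,\zeta<\omega\langle\mathrm{Im}\,\zeta\rangle$. Cauchy's formula gives
\begin{equation}\label{eq.cauchy}
\ha_\beta(k)=\frac1{2\pi\ii}\int Y_\beta(xe^\zeta)\,e^{-k\zeta}\,d\zeta,\qquad
\zeta=\tfrac12\omega\langle\theta\rangle-\tfrac1n+\ii\theta,\quad 0\le\theta\le2\pi .
\end{equation}
Put $\ell=\omega\langle\theta\rangle+1/n$. The disc of radius $\ell/8$ around a point of the contour lies in the region above, and also in $\mathrm{Re}\,\zeta\ge-2/n$. So the integrand is at most $n^C$ on this disc, for every $k\le n$.

Cut the contour into $O(\omega^{-1}\log n)$ straight segments, each of length at most $\ell/16$, with $\ell$ evaluated at its midpoint. On each segment, the Taylor polynomial of degree $Cb$ approximates the integrand within $2^{-2b}$. A Gauss rule with $Cb$ nodes integrates this polynomial exactly, and has positive weights. Applying the rule gives the required sum, with $\xi_\nu=e^{-\zeta_\nu}$ for the nodes $\zeta_\nu$. The values $Y_\beta(xe^{\zeta_\nu})$ are computed in polylogarithmic time each in Appendix~\ref{app.num}. Rounding everything to $Cb$ digits preserves the estimates.
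\end{proof}

\section{The algorithm}\label{sec.algo}

Put $\Delta=\lceil n^{3\eps}\rceil$ and $D=\Delta^2$. The levels are grouped into \emph{blocks} $[m_0,m_0+\Delta)$, with $m_0$ a multiple of $\Delta$. The \emph{reference levels} are $\bm_0=D$ and $\bm_{i+1}=\bm_i+\lfloor\bm_i/\Delta\rfloor$. There are $O(\Delta\log n)$ of them up to $n$. Every $m\in[D,n]$ has a reference $\bm$ with $\bm\le m\le\bm(1+1/\Delta)$. The algorithm makes two kinds of random choices.

\medskip\noindent{\bf Tabulated choices.}
For a rational law known in advance, we store the Knuth--Yao tree \cite{KY} to depth $b$. A draw uses on average at most two bits more than the entropy, and constant time per bit. Deeper levels are computed on demand. They are needed with probability at most $n^C2^{-b}$, and add only $o(1)$ to the average cost. So an object with at most $C^k$ possible values, encoded by $O(k)$ tabulated choices, costs $O(k)$ time and bits on average.

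In exact arithmetic, we tabulate the choices of the recursive method for:
\begin{enumerate}
\item[(a)] the shapes of size at most $D$, and the spines from levels below $D$;
\item[(b)] the \emph{frozen} paths. For a reference $\bm$, states $t,t''$ and $\ell\le\Delta$, these are the sequences of steps from $t$ to $t''$ that descend exactly $\ell$ levels, each step having weight $\phi_\tau a_\tau(k)/\bm$.
\end{enumerate}
This takes time $\Delta^{O(1)}$, as does one further table in Section~\ref{sec.cost}. We fix $\eps$ so small that this time is $O(\sqrt n)$.

\medskip\noindent{\bf Computed choices.}
These have $O(n^2)$ outcomes, in a fixed order. We draw $b$ digits of a uniform real $U$, and locate $U$ among the cumulative probabilities by binary search, using approximations with error at most $2^{-b/2}$. If a comparison is inconclusive, or such approximations are not available, we \emph{fall back}. That is, we compute the law exactly from the recurrences, in time $n^C$, and finish the search with further digits of the same $U$.

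The outcome therefore has exactly the right law in every case. When the approximations are available, the fallback has probability $O(n^22^{-b/2})$.

\medskip\noindent{\bf The sampler.}
Consider a spine from $(t,m)$, with $m$ in the block that starts at $m_0\ge D$. Its \emph{exit} is the triple $(m_1,m_2,\tau)$ that describes its unique step from a level $m_1\ge m_0$ to a level $m_2<m_0$.

\begin{enumerate}
\item Let $t$ be the root type of residue $n$, and let $m=n$.
\item While $m\ge D$:
\begin{enumerate}
\item Draw the exit $(m_1,m_2,\tau)$ by a computed choice. Write $\tau:t''\to t'$.
\item Let $\bm$ be the reference of $m_1$. Draw a frozen path from $t$ to $t''$ that descends $m-m_1$ levels. For each level $l$ from which it makes a step, toss a coin of bias $\bm/l$. Repeat until all the coins succeed.
\item Append this path and the exit step to the spine. Set $(t,m)=(t',m_2)$.
\end{enumerate}
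\item Complete the spine by tabulated choices.
\item Expand the shed subtrees from the top. At a node of size larger than $D$, draw the rule and the sizes of the children by a computed choice. At smaller nodes, use tabulated choices.
\item Label the shape (Appendix~\ref{app.lab}), and undo the normalisations of Section~\ref{sec.spec}.
\end{enumerate}

The output is exact. Given the exit, the parts of the spine before and after it are independent, and each is distributed according to its weight. The coins in step 2(b) turn frozen weights into true weights. Everything else is the recursive method.

Step 2(b) is also fast. There are at most $\Delta$ coins, each of bias at least $(1+2/\Delta)^{-1}$, so an attempt succeeds with probability at least $e^{-2}$. Each coin costs $O(1)$ time and bits on average. It remains to implement the computed choices.

\section{Analysis of the precision and of the cost}\label{sec.cost}

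\subsection{The exits}

Suppose that $\tau$ sheds an infinite type $\alpha$. Write $x_\tau=x_\alpha$, and use the sum of Lemma~\ref{lem.exp} at this radius to define
\[
\tilde a_\tau(k)=a_\tau(k)\quad(k\le k_1),\qquad
\tilde a_\tau(k)=\sum_\nu w_{\alpha\nu}\,(\xi_\nu/x_\tau)^k\quad(k>k_1).
\]
For the other transitions put $\tilde a_\tau=a_\tau$. By Lemmas~\ref{lem.dom} and~\ref{lem.exp}, for $m\equiv j_t$,
\begin{equation}\label{eq.pert}
\sum_{\tau:t\to t'}\phi_\tau\sum_k|\tilde a_\tau(k)-a_\tau(k)|\,u_{t'}(m-1-k)\le\Lambda2^{-b}\,u_t(m).
\end{equation}

Given complex multipliers $g_m$, consider the recurrence
\begin{equation}\label{eq.v}
v_t(m)=g_m\sum_{\tau:t\to t'}\phi_\tau\sum_k\tilde a_\tau(k)\,v_{t'}(m-1-k)\qquad(m\equiv j_t),
\end{equation}
with $v_t(m)=0$ on the other residues and at negative levels. Its \emph{memory} at level $m$ is the vector $\sigma(m)$, of dimension $O(s)$, with entries
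\[
v_t(m-i)\quad(1\le i\le k_1+1)\qquad\text{and}\qquad
\sum_{k>k_1}(\xi_\nu/x_\tau)^k\,v_{t'}(m-1-k).
\]
It evolves by
\[
\sigma(m+1)=(A+g_mB_m)\,\sigma(m).
\]
Here $A$ updates the memory as if $v(m)=0$, and $B_m$ supplies the right-hand side of (\ref{eq.v}). The matrix $B_m$ depends only on $m$ modulo $p$. The entries of any power of $A$ are $0$, $1$, or explicit powers of the numbers $\xi_\nu/x_\tau$.

Let $\bar\sigma(m)$ be the same vector with $v$ replaced by $u$, and each $\xi_\nu$ by $1$. At level $m$ we use the norm $\max_i|\sigma_i|/\bar\sigma_i(m)$, on the vectors that vanish wherever $\bar\sigma(m)$ does. This norm is used only in the analysis.

\begin{lemma}[Stability]\label{lem.stab}
Let $1\le m\le m'\le n+1$.
\begin{enumerate}
\item[(i)] Suppose that $|g_i|\le(1+\eta_i)/i$ for $m\le i<m'$, with $\eta_i\ge0$ and $\sum\eta_i\le C$. Then the product of the matrices $A+g_iB_i$ has norm at most $\Lambda$, from level $m$ to level $m'$.
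\item[(ii)] Suppose that $0\le g_i\le1/i$, and that the data below level $m$ satisfy $0\le v\le u$. Then replacing $\tilde a$ by $a$ in (\ref{eq.v}) changes the solution by at most $\Lambda2^{-b}u$.
\end{enumerate}
\end{lemma}

\begin{proof}
First add to (\ref{eq.v}) a forcing term bounded by $\gamma u$, and take zero data. Let $V_i$ be the maximum of $|v|/u$ up to level $i$. By (\ref{eq.spine}) and (\ref{eq.pert}),
\[
V_i\le\gamma+(1+\eta_i)(1+1/n)\,V_{i-1}.
\]
Hence $|v|\le Cn\gamma\,u$; in particular $v$ vanishes wherever $u$ does.

For (i), let $\sigma$ have norm at most $1$ at level $m$. Since $|\xi_\nu|^k\le C$ for $k\le n+1$, the vector $A^{i-m}\sigma$ has norm at most $C$ at level $i$. By Lemma~\ref{lem.dom} and the bound on $\sum_\nu|w_{\alpha\nu}|$, its contribution to (\ref{eq.v}) is a forcing term bounded by $\Lambda u$. So the new values are at most $\Lambda u$, and the new memory has norm at most $\Lambda$.

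For (ii), the solution with kernel $a$ lies between $0$ and $u$. By (\ref{eq.pert}), the difference of the two solutions solves (\ref{eq.v}) with zero data and a forcing term bounded by $\Lambda2^{-b}u$.
\end{proof}

\begin{lemma}\label{lem.exit}
After a preprocessing of time $O(\sqrt n)+n^{1-\eps+o(1)}$, any cumulative probability of an exit can be computed within $2^{-b/2}$ in time $n^{2\eps+o(1)}$.
\end{lemma}

\begin{proof}
\emph{Transfer matrices.}
For $m\ge D$ and $\ell\le\Delta$ put
\[
M(m,\ell;\mu)=\Big(A+\frac{B_{m+\ell-1}}{\mu+\ell-1}\Big)\cdots\Big(A+\frac{B_m}{\mu}\Big),\qquad M(m,\ell)=M(m,\ell;m).
\]
At fixed $\mu$, this depends on $m$ only through its residue. Let $\bm$ be the reference of $m$. On the disc $|\mu-\bm|\le2\bm/\Delta$ we have $|\mu+i|\ge(m+i)(1-3/\Delta)$. So Lemma~\ref{lem.stab}(i) bounds the norm of $M(m,\ell;\mu)$ by $\Lambda$ on this disc.

The point $\mu=m$ lies in the disc of half the radius. By Cauchy's estimates, the Taylor polynomial of degree $b$ at $\bm$ gives $M(m,\ell)$ within $\Lambda2^{-b}$ in norm. We compute these polynomials exactly, for all references, residues and $\ell$, in time $\Delta^{O(1)}$. We then round their coefficients to floating-point numbers with $b$-bit mantissas.

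For a weighted maximum norm, a matrix has the same norm as its entrywise modulus. So applying $M(m,\ell)$, or a power of $A$, in floating point to a vector of norm at most $\Lambda$ makes an error of norm at most $\Lambda2^{-b}$. Entries that must vanish are computed as exact zeros, and exponents have $O(\log n)$ bits. Each application takes time $s^2(\log n)^{O(1)}=n^{2\eps+o(1)}$.

\emph{The memory.}
Take $g_m=1/m$ and $v(0)=u(0)$. Compute $\sigma(m)$ one level at a time up to $D$, and then one block at a time, storing the results. This takes time $O(\sqrt n)+(n/\Delta)\,n^{2\eps+o(1)}$. By Lemma~\ref{lem.stab}(i), each local error is amplified by at most $\Lambda$ in total. So the accumulated error has norm at most $\Lambda2^{-b}$. One more application of $M$ gives $\sigma(l)$ at any level $l$. By Lemma~\ref{lem.stab}(ii), we thus obtain any $u_t(l)$ with relative error $\Lambda2^{-b}$.

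\emph{The law of the exit.}
Fix $(t,m)$ and its block. For $l\le m_0\le l'\le m+1$, let $F(l,l')$ be the weight of the spines from $(t,m)$ that visit no level in $[l,l')$. These are the spines whose exit has $m_2<l$ and $m_1\ge l'$. We have $F(0,l')=0$. For $l\ge1$, forbidding these levels amounts to setting $g_i=0$ there. So, within $\Lambda2^{-b}u_t(m)$, the number $F(l,l')$ is the entry $v_t(m)$ of
\[
M(l',m+1-l')\,A^{l'-l}\,\sigma(l).
\]
Order the exits lexicographically by $(m_1,m_2,\tau)$. Then
\[
\ppp(m_1<l')=1-\frac{F(m_0,l')}{u_t(m)},\qquad
\ppp(m_1=l',\,m_2<l)=\frac{F(l,l')-F(l,l'+1)}{u_t(m)} .
\]

A cumulative probability is a sum of two such terms and of the probabilities of boundedly many single exits. A single exit, with $\tau:t''\to t'$, has probability
\[
\ppp\big(\text{the spine visits }(t'',m_1)\big)\cdot
\frac{\phi_\tau\,a_\tau(m_1-1-m_2)\,u_{t'}(m_2)}{m_1\,u_{t''}(m_1)} .
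\]
For the first factor, apply $M(m_1+1,m-m_1)$ to the memory whose only non-zero entry is $v_{t''}(m_1)=u_{t''}(m_1)$. Then read the entry $v_t(m)$, and divide by $u_t(m)$. For the second factor, use $\tilde a_\tau$ in place of $a_\tau$. By Lemma~\ref{lem.stab}(ii) and (\ref{eq.pert}), both factors are obtained within $\Lambda2^{-b}$.
\end{proof}

\subsection{The shed subtrees}

Consider a shed subtree of infinite type $\alpha$, and use the radius $x_\alpha$ for all of its nodes. A node of type $\beta$ and size $k$ chooses the rule $\beta\to\gamma\gamma'$ and the left size $l$ with probability
\[
\frac{x\,\phi\;\ha_\gamma(l)\,\ha_{\gamma'}(k-1-l)}{k\,\ha_\beta(k)} .
\]
Substitute the sums of Lemma~\ref{lem.exp}. A partial sum over $l$ becomes a combination of $s^2$ geometric series, and each of these is evaluated by doubling, without division, in $O(\log n)$ operations. So any cumulative probability is obtained in time $n^{2\eps+o(1)}$, with error $n^C2^{-b}/\ha_\beta(k)$.

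We declare these approximations available if the computed value of $\ha_\beta(k)$ is at least $2^{-b/3}$. Their error is then at most $2^{-b/2}$. The test succeeds whenever $\ha_\beta(k)\ge2^{-b/4}$.

\begin{lemma}[Large nodes are few]\label{lem.few}
Let $D<m\le n$ and $\ha_\alpha(m)\ge2^{-b/8}$. Draw a shape of type $\alpha$ and size $m$ according to $W$. With probability at least $1-n^C2^{-b/8}$, it has at most $m(b+1)/D$ nodes of size larger than $D$, and each such node, of type $\beta$ and size $k$, has $\ha_\beta(k)\ge2^{-b/4}$.
\end{lemma}

\begin{proof}
Let $J(v)$ be the sum of $1/h(v')$ over the strict ancestors $v'$ of $v$. Suppose that $v$ has type $\beta$ and size $k>D$. Replace its subtree $T_v$ by a fixed shape of type $\beta$ and size $k_\beta\le k_0$, and call the result $T'$. The size of each strict ancestor drops by at least $D/2$, so
\[
W(T)\le C\,W(T')\,W(T_v)\,e^{-DJ(v)/2}.
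\]
The pair $(T,v)$ is determined by $T'$, one of its $O(n)$ vertices, and $T_v$. Therefore
\[
\eee\sum_{v\text{ of type }\beta,\ h(v)=k}e^{DJ(v)/2}
\le Cn\,\frac{a_\beta(k)\,a_\alpha(m-k+k_\beta)}{a_\alpha(m)}
\le n^C\,2^{b/8}\,\ha_\beta(k).
\]
Sum over $\beta$ and $k$, and apply Markov's inequality. Except with the stated probability, every node of size larger than $D$ has $\ha_\beta(k)\ge2^{-b/4}$ and $J(v)\le b/D$.

On this event, take any internal node $v$, and sum $1/h(v')$ over its ancestors $v'$ of size larger than $D$, including $v$ itself if it qualifies. The sum is at most $(b+1)/D$. Now add up over the $m$ internal nodes $v$. Each large node $v'$ occurs $h(v')$ times, and so contributes exactly $1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.main}}

Exactness was shown in Section~\ref{sec.algo}, and the preprocessing takes time $o(n)$. The spine visits at most $n/\Delta$ blocks. By Lemma~\ref{lem.exit}, all its exits together cost $n^{1-\eps+o(1)}$, apart from fallbacks.

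By Lemma~\ref{lem.dom}, a step of the spine makes the transition $\tau$ and sheds a given size $k>D$ with conditional probability at most $\Lambda\,a_\tau(k)x_\tau^k$. So, except with probability $\Lambda2^{-b/8}$, every shed subtree of size larger than $D$ satisfies the hypothesis of Lemma~\ref{lem.few}. These subtrees are disjoint. Hence, except with probability $\Lambda2^{-b/8}$, step~4 makes at most $n(b+1)/D$ computed choices, all with approximations available, in total time $o(n)$.

The exceptional events and the fallbacks have probability $n^{-C}$ for every $C$, and polynomial cost. They contribute $o(1)$ to the average. The computed choices use $o(n)$ random bits.

The tabulated choices and the coins cost, on average, a constant times the number of levels or nodes that they produce. These numbers add up to $O(n)$. So the shape $T$ is obtained in average time $O(n)$, with $O(n)$ random bits on average.

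By Appendix~\ref{app.lab}, the labelling takes average time $O(n)$, and uses on average
\[
\eee\log_2\frac{n!}{\prod_vh(v)}+O(\log n)
\]
random bits. The first term is the conditional entropy of the output given $T$, so it is at most $H_n$. \hfill$\square$

\appendix

\section{Numerical integration}\label{app.num}

We work with the types $\beta\preceq\alpha$, and keep $Cb$ digits. The series converge at $2x_0$, so they give $Y$ on $|z|=x_0$ in polylogarithmic time.

\medskip\noindent{\bf One step.}
Let $y$ be a positive vector with $P(y)\le\mu y$. Take any initial vector of modulus at most $2y$. By homogeneity and comparison, the solution at complex distance $\ell$ is bounded by $2y/(1-2\mu\ell)$, and so by $4y$ for $\ell\le1/(4\mu)$.

Suppose that the true solution has modulus at most $y$ at the current point. Make a step of length at most $1/(8\mu)$ by a Taylor polynomial of degree $Cb$, whose coefficients are given by (\ref{eq.bin}). By Cauchy's estimates in the variable and in the initial data, this step adds an error $2^{-Cb}$ and multiplies the previous error by at most a constant. Errors are measured here in the maximum norm weighted by $y$. Below, $y$ never decreases and there are $O(\log^2n)$ steps. The total amplification is thus $\Lambda$, which is harmless.

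\medskip\noindent{\bf The working radius.}
On the real axis take $y=Y(r)$ and $\mu=\max_\beta Y_\beta'(r)/Y_\beta(r)$. Starting from $x_0$, make steps of rational length between $1/(16\mu)$ and $1/(8\mu)$. No coordinate is multiplied by more than $4$ in a step. By convexity, some coordinate is multiplied by at least $17/16$. After $O(\log n)$ steps the computed maximum exceeds $2n^\kappa$ for the first time. We stop there, and (\ref{eq.rad}) holds. The series converge at this point, by Pringsheim's theorem.

\medskip\noindent{\bf The contour.}
To reach a point of the contour in (\ref{eq.cauchy}), follow the ray of angle $\theta$. Put
\[
r^*=x\exp\big(-\max(\omega\langle\theta\rangle,\tfrac1{2n})\big),\qquad r'=\min(r,r^*).
\]
Along the ray, $|Y(re^{\ii\theta})|\le y:=2Y(r')$. If $\omega\langle\theta\rangle\ge1/(2n)$, this follows from Lemma~\ref{lem.delta}. Otherwise the ray ends before $r^*$, and it is trivial.

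The function $\log Y_\beta(r)$ is convex in $\log r$, and varies by $O(\log n)$ on $[x_0,x]$. So we can take the explicit value
\[
\mu=\frac{C\log n}{r'\log(x/r')} .
\]
Before $r^*$, each step multiplies $\log(x/r)$ by at most $1-c/\log n$, so there are $O(\log^2n)$ steps. Beyond $r^*$ the remaining length is $O(x\log(x/r^*))$, which takes $O(\log n)$ steps.

\section{The labels}\label{app.lab}

We assign the labels $1,\dots,n$ in order. At any time the unlabelled internal nodes form a forest of complete subtrees. If $R$ nodes remain, choose one of them uniformly, and label the root $v$ of its subtree. This selects $v$ with probability $h(v)/R$. So every increasing labelling has the same probability $\prod_vh(v)/n!$.

\medskip\noindent{\bf Time.}
We keep the unlabelled nodes in an array. In preorder, each remaining subtree is an interval that starts at its root. It therefore suffices to mark the roots as they appear, and to find the last mark at or before a given position. This is interval splitting, which takes linear total time (compare \cite{GT}).

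For completeness, pack the marks into words of $\Theta(\log n)$ bits, and search within a word by table look-up. Group the $O(n/\log n)$ words into runs, each consisting of a non-empty word and the empty words that follow it. Each word stores the name of its run, and each name stores the first word of the run. When a run splits, rename the smaller part. A word is renamed $O(\log n)$ times, so the total cost is $O(n)$.

\medskip\noindent{\bf Random bits.}
We recycle randomness as in \cite{DS}. Keep an integer $Z$, uniform on $[0,N)$ and independent of the choices made so far. Before each choice, append fresh bits until $N\ge n^2$. If $Z\ge R\lfloor N/R\rfloor$, which has probability at most $1/n$, discard $Z$ and start this choice again. Otherwise use $Z\bmod R$ to choose the node.

Given the resulting root $v$, the preorder rank of the chosen node in its subtree is uniform on $[0,h(v))$. Combine this rank with $\lfloor Z/R\rfloor$. The result is a new uniform integer, with $N$ replaced by $h(v)\lfloor N/R\rfloor$. So $\log_2N$ drops by $\log_2(R/h(v))+O(1/n)$.

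We always have $N\le2n^2$, and the average number of discards is $O(1)$. Hence the average number of fresh bits is at most $\log_2(n!/\prod_vh(v))+O(\log n)$.

\end{document}
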